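\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathscr M}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Short Proof of the Derivative Formula for Degenerate Functional SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By linearizing the Girsanov density with the inequality $\log x\le x-1$, a short proof is given of the derivative formula of Bao, Wang and Yuan for degenerate functional stochastic differential equations. No entropy estimate or uniform integrability of the densities is needed.
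\end{abstract}

\section{Introduction}

A derivative formula of Bismut-Elworthy-Li type \cite{B84,EL} expresses the gradient of a Markov semigroup without differentiating the test function. For stochastic Hamiltonian systems, explicit formulae were obtained in \cite{Z,WZ} by Malliavin calculus, and in \cite{GW} by the coupling method of \cite{ATW}. Bao, Wang and Yuan \cite{BWY} extended the coupling argument to systems with memory and deduced gradient estimates and Harnack inequalities; see \cite{BWY2,BRW} for later work on functional equations using Malliavin calculus. The purpose of this paper is to give a simpler proof of the main result of \cite{BWY}, their Theorem 1.1, under the same hypotheses.

Fix integers $m\ge0$, $d\ge1$ and a delay $r_0>0$. Equip $\C:=C([-r_0,0];\R^{m+d})$ with the uniform norm, and write $U_t(\theta):=U(t+\theta)$, $\theta\in[-r_0,0]$, for the segments of a path $U$. We study the equation
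\begin{equation}\label{E}
\begin{cases}
\dd X(t)=\{AX(t)+MY(t)\}\dd t,\\
\dd Y(t)=\{Z(X(t),Y(t))+b(X_t,Y_t)\}\dd t+\sigma\,\dd B(t)
\end{cases}
\end{equation}
on $\R^m\times\R^d$. Here $B$ is a $d$-dimensional Brownian motion, $A,M,\sigma$ are matrices of sizes $m\times m$, $m\times d$, $d\times d$ with $\sigma$ invertible, $Z:\R^{m+d}\to\R^d$, and $b:\C\to\R^d$. The first equation is absent if $m=0$. If $m\ge1$, the setting of \cite{BWY} includes the Kalman condition
\begin{equation}\label{K}
\mathrm{Rank}[M,AM,\dots,A^{m-1}M]=m.
\end{equation}
With $\nabla^{(1)},\nabla^{(2)}$ the gradients in $x\in\R^m$ and $y\in\R^d$, put
$$L:=\la Ax+My,\nabla^{(1)}\ra+\la Z(x,y),\nabla^{(2)}\ra+\frac12\sum_{i,j=1}^d(\sigma\sigma^*)_{ij}\partial_{y_i}\partial_{y_j}.$$
The following assumption is that of \cite{BWY}.

\paragraph{(A)} \emph{For some constants $\lambda,l>0$ and some $C^2$-function $W\ge1$ on $\R^{m+d}$ with compact level sets,
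\begin{enumerate}
\item[$(A1)$] $LW\le\lambda W$ and $|\nabla^{(2)}W|\le\lambda W$;
\item[$(A2)$] $\la b(\eta),\nabla^{(2)}W(\eta(0))\ra\le\lambda\|W(\eta)\|_\infty$ for $\eta\in\C$;
\item[$(A3)$] $|Z(z)-Z(z')|\le\lambda|z-z'|W(z')^l$ whenever $|z-z'|\le1$;
\item[$(A4)$] $|b(\eta)-b(\eta')|\le\lambda\|\eta-\eta'\|_\infty\|W(\eta')\|_\infty^l$ whenever $\|\eta-\eta'\|_\infty\le1$.
\end{enumerate}}

Under {\bf(A)} the solution from any initial segment $\xi\in\C$ is unique and non-explosive (see Section 2). For $f$ in the space $\B_b(\C)$ of bounded Borel functions, let $P_tf(\xi):=\E^\xi f(X_t,Y_t)$. Directional derivatives are defined by $\nabla_hg(\xi):=\lim_{\vv\downarrow0}\{g(\xi+\vv h)-g(\xi)\}/\vv$. The proof below also works if all of them are read as two-sided limits.

\begin{thm}[\cite{BWY}]\label{T1}
Assume {\bf(A)}, and let $T>r_0$ and $\xi,h=(h_1,h_2)\in\C$. Let $v:[0,T]\to\R$ and $\alpha:[0,T]\to\R^d$ be Lipschitz functions vanishing on $[T-r_0,T]$, with $v(0)=1$ and $\alpha(0)=0$, such that $\phi:=vh_2(0)+\alpha$ satisfies
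\begin{equation}\label{C}
h_1(0)+\int_0^{T-r_0}\e^{-sA}M\phi(s)\,\dd s=0.
\end{equation}
Define $\Theta:=h$ on $[-r_0,0]$ and
$$\Theta(s):=\Big(\e^{sA}h_1(0)+\int_0^s\e^{(s-r)A}M\phi(r)\,\dd r,\ \phi(s)\Big),\quad s\in(0,T].$$
Then for every $f\in\B_b(\C)$,
\begin{equation}\label{Bis}
\nabla_hP_Tf(\xi)=\E^\xi\bigg\{f(X_T,Y_T)\int_0^T\big\la N(s),(\sigma^*)^{-1}\dd B(s)\big\ra\bigg\},
\end{equation}
where
$$N(s):=(\nabla_{\Theta(s)}Z)(X(s),Y(s))+(\nabla_{\Theta_s}b)(X_s,Y_s)-\phi'(s).$$
\end{thm}

The statement presupposes, here as in \cite{BWY}, that $N$ is defined, i.e.\ that its two directional derivatives exist $\dd s\times\PP$-almost everywhere. We use nothing more; in particular, the derivatives need not be continuous. Section 3 shows that their existence is automatic for $Z$, and that for $b$ it cannot be dispensed with.

Condition \eqref{K} is not used in the proof. It guarantees that admissible $v,\alpha$ exist for every $h$. Following \cite[Corollary 1.2]{BWY}, put $t_0:=T-r_0$ and take $v(s)=(t_0-s)^+/t_0$ and
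$$\alpha(s)=-s(t_0-s)^+M^*\e^{-sA^*}Q^{-1}\bigg(h_1(0)+\int_0^{t_0}v(r)\e^{-rA}Mh_2(0)\,\dd r\bigg),$$
where $Q:=\int_0^{t_0}s(t_0-s)\e^{-sA}MM^*\e^{-sA^*}\dd s$ (take $\alpha=0$ if $m=0$). The matrix $Q$ is invertible by \eqref{K}, since $\la Qx,x\ra=0$ forces $M^*\e^{-sA^*}x=0$ on $[0,t_0]$. Substitution gives \eqref{C}.

The coupling proofs in \cite{GW,BWY} shift the solution by $\vv\Theta$ and differentiate the resulting Girsanov density $R^\vv$ in $L^1$; the general scheme is described in \cite[\S2.1]{W14}. Most of the work lies in two lemmas. The first bounds $\E[R^\vv\log R^\vv]$ to show that $R^\vv$ is a true martingale. The second shows that $(R^\vv-1)/\vv$ is uniformly integrable. Both require estimates of the shifted process under the changed measures.

We keep the shift $\Theta$ and the moment bound of \cite{BWY}, which we reprove, and remove both lemmas. The point is that the error $R-1-\log R$ made in linearizing a density $R$ is nonnegative. Its $L^1$-norm is therefore its mean, which is known exactly. The resulting inequality, Lemma \ref{L2}, contains no exponential and so extends from bounded drifts to square integrable ones by stopping. All estimates are made under the original measure.

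The argument also gives a gradient estimate in finite difference form, for which $N$ need not exist.

\begin{cor}\label{C1}
Assume {\bf(A)}, let $T,\xi,h,\phi,\Theta$ be as in Theorem \ref{T1}, and put $K:=\sup_{[-r_0,T]}|\Theta|$. There is a constant $C$, depending only on $T,\lambda,l,\sigma$, such that
$$|P_Tf(\xi+\vv h)-P_Tf(\xi)|\le\vv\sqrt{\Lambda P_Tf^2(\xi)}+\vv^2\Lambda\|f\|_\infty$$
for all $f\in\B_b(\C)$ and $\vv>0$ with $\vv K\le1$, where
$$\Lambda:=C\bigg(\int_0^T|\phi'(s)|^2\dd s+K^2\|W(\xi)\|_\infty^{2l}\bigg).$$
\end{cor}

Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 2. Section 3, which is not needed for these proofs, treats discrete delay under a different Lyapunov condition and discusses the existence of $N$.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

Write $U:=(X,Y)$ and $F(\eta):=Z(\eta(0))+b(\eta)$. By $(A3)$ and $(A4)$, $F$ is Lipschitz on bounded subsets of $\C$. Since the noise is additive, \eqref{E} can be solved path by path. Namely, replace $B$ in the integral form of \eqref{E} by any $w\in\mathbb W:=\{w\in C([0,T];\R^d):w(0)=0\}$. Picard iteration gives a unique solution from $\xi$, which exists as long as it stays bounded. By Gronwall's lemma, the set of $w$ for which it exists on all of $[0,T]$ is open, and the solution is continuous in $w$ there. Let $\Gamma(\xi,w)$ be its segment at time $T$ on this set, and $0$ elsewhere. Then $\Gamma(\xi,\cdot):\mathbb W\to\C$ is Borel.

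The first lemma is the moment bound of \cite[Lemma 2.1]{BWY}.

\begin{lem}\label{L1}
Under {\bf(A)} the solution from any $\xi\in\C$ is non-explosive, and $S(t):=\sup_{-r_0\le s\le t}W(U(s))$ satisfies
$$\E S(T)^{2l}\le C\|W(\xi)\|_\infty^{2l}$$
with $C$ depending only on $T,\lambda,l,\sigma$.
\end{lem}

\begin{proof}
Let $p:=l\vee1$ and $c:=2p\lambda+p^2\lambda^2\|\sigma\|^2$. It\^o's formula, $(A1)$ and $(A2)$ give
$$\dd W(U(t))^p\le cS(t)^p\dd t+\dd\M(t),\qquad\dd\la\M\ra(t)\le cS(t)^{2p}\dd t,$$
for a continuous local martingale $\M$ with $\M(0)=0$. For $n>\|W(\xi)\|_\infty$ let $\tau_n:=\inf\{t\ge0:W(U(t))\ge n\}$. Since $W$ has compact level sets, there is no explosion up to $\tau_n$, and
$$S(t\wedge\tau_n)^p\le\|W(\xi)\|_\infty^p+c\int_0^tS(s\wedge\tau_n)^p\dd s+\sup_{s\le t}|\M(s\wedge\tau_n)|.$$
Square this and apply Doob's $L^2$-inequality. The bounded function $g_n(t):=\E S(t\wedge\tau_n)^{2p}$ then satisfies
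$$g_n(t)\le3\|W(\xi)\|_\infty^{2p}+3(c^2T+4c)\int_0^tg_n(s)\,\dd s,\quad t\le T.$$
By Gronwall's lemma, $g_n(T)\le C\|W(\xi)\|_\infty^{2p}$ uniformly in $n$. Hence $\PP(\tau_n\le T)\le n^{-2p}g_n(T)\to0$, which excludes explosion. Monotone convergence and Jensen's inequality give the estimate.
\end{proof}

The second lemma is a finite difference version of Bismut's integration by parts formula \cite{B81}. Its ingredients are classical: $\log x\le x-1$ is the textbook proof that relative entropy is nonnegative, and the stopping argument is standard for adapted shifts (compare \cite[Proposition 1]{Le}). We do not know a reference for the inequality in this form.

\begin{lem}\label{L2}
Let $u$ be a progressively measurable $\R^d$-valued process such that $J:=\int_0^T|u(s)|^2\dd s$ has finite mean. Put
$$B^u:=B-\int_0^\cdot u(s)\,\dd s,\qquad I:=\int_0^T\la u(s),\dd B(s)\ra.$$
Then for every bounded Borel function $G$ on $\mathbb W$,
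\begin{equation}\label{key}
\big|\E G(B)-\E\{(1+I)G(B^u)\}\big|\le\|G\|_\infty\,\E J.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $J$ is bounded. By the theorems of Novikov and Girsanov \cite[\S3.5]{KS}, $R:=\e^{I-J/2}$ has mean one and $B^u$ is a Brownian motion under $R\PP$. Thus $\E G(B)=\E\{RG(B^u)\}$, and the left side of \eqref{key} is at most $\|G\|_\infty\E|R-1-I|$. Now
$$R-1-I=(R-1-\log R)-J/2.$$
Both $R-1-\log R$ and $J/2$ are nonnegative, and they have the same mean because $\E R=1$ and $\E I=0$. Hence $\E|R-1-I|\le\E J$.

In general, apply this to the process $u_n$ that equals $u$ until $\int_0^t|u|^2\dd s$ reaches $n$ and vanishes afterwards. On $\{J<n\}$ we have $G(B^{u_n})=G(B^u)$, and $\int_0^T\la u_n,\dd B\ra\to I$ in $L^2$ by the It\^o isometry. Letting $n\to\infty$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U$ start from $\xi$, and let $K:=\sup_{[-r_0,T]}|\Theta|$. For $\vv>0$ with $\vv K\le1$, put
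$$N^\vv(s):=\frac{F(U_s+\vv\Theta_s)-F(U_s)}{\vv}-\phi'(s),\qquad u:=\vv\sigma^{-1}N^\vv.$$
By $(A3)$ and $(A4)$,
\begin{equation}\label{dom}
|N^\vv(s)|\le2\lambda KS(T)^l+|\phi'(s)|,\quad s\in[0,T].
\end{equation}
The right side does not depend on $\vv$, and it lies in $L^2(\dd s\times\PP)$ by Lemma \ref{L1}.

The path $\Theta$ is continuous, and on $[0,T]$ its components solve the first equation of \eqref{E}. So $U^\vv=(X^\vv,Y^\vv):=U+\vv\Theta$ starts from $\xi+\vv h$, solves that equation too, and satisfies
$$\dd Y^\vv(t)=\{F(U_t)+\vv\phi'(t)\}\dd t+\sigma\,\dd B(t)=F(U^\vv_t)\,\dd t+\sigma\,\dd B^u(t).$$
In other words, $U^\vv$ is the solution from $\xi+\vv h$ driven by the path $B^u$. Moreover $\Theta=0$ on $[T-r_0,T]$ by \eqref{C}, so $U_T^\vv=U_T$. The function $G:=f(\Gamma(\xi+\vv h,\cdot))$ therefore satisfies
$$G(B^u)=f(U_T),\qquad\E G(B)=P_Tf(\xi+\vv h).$$
Dividing \eqref{key} by $\vv$, we obtain
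\begin{equation}\label{fd}
\begin{split}
\bigg|\frac{P_Tf(\xi+\vv h)-P_Tf(\xi)}{\vv}&-\E\bigg\{f(U_T)\int_0^T\la\sigma^{-1}N^\vv(s),\dd B(s)\ra\bigg\}\bigg|\\
&\le\vv\|f\|_\infty\,\E\int_0^T|\sigma^{-1}N^\vv(s)|^2\dd s.
\end{split}
\end{equation}
Let $\vv\downarrow0$. The right side tends to zero by \eqref{dom}. By the definition of $N$ we have $N^\vv\to N$ almost everywhere, hence in $L^2(\dd s\times\PP)$ by \eqref{dom}. So the stochastic integral converges in $L^2(\PP)$ to $\int_0^T\la\sigma^{-1}N(s),\dd B(s)\ra$, which proves \eqref{Bis}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The existence of $N$ was not used for \eqref{dom} or \eqref{fd}. By \eqref{dom} and Lemma \ref{L1}, $\E\int_0^T|\sigma^{-1}N^\vv|^2\dd s\le\Lambda$ for a suitable $C$. Now apply the Cauchy-Schwarz inequality and the It\^o isometry to the expectation on the left of \eqref{fd}.
\end{proof}

\section{Discrete Delay and an Example}

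The proof above used {\bf(A)} only to obtain three facts: $F$ is Lipschitz on bounded sets, solutions do not explode, and $N^\vv$ is dominated in $L^2(\dd s\times\PP)$. In \cite[Section 4]{BWY} the derivative formula is applied to discrete delay equations under conditions that give only a first moment of $W$. Our proof covers this case directly, with $W$ again required to have compact level sets. For equations without delay and with $C^1$ drift, a first moment was already shown to suffice in \cite{GW}.

\begin{thm}\label{T2}
Let $b(\eta)=\tilde b(\eta(-r_0))$. Suppose there are a constant $\lambda>0$, a continuous function $V\ge0$, and a $C^2$-function $W\ge1$ with compact level sets, such that for $z,z'\in\R^{m+d}$,
\begin{align*}
LW(z)+\la\tilde b(z'),\nabla^{(2)}W(z)\ra&\le\lambda\{W(z)+W(z')\}-V(z)+V(z'),\\
|Z(z)-Z(z')|^2\vee|\tilde b(z)-\tilde b(z')|^2&\le\lambda|z-z'|^2W(z')\quad\text{if }|z-z'|\le1.
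\end{align*}
Then Theorem \ref{T1} holds with these conditions in place of {\bf(A)}.
\end{thm}

\begin{proof}
The second condition makes $F$ Lipschitz on bounded sets. For $g=W$ and $g=V$ we have
$$\int_0^tg(U(s-r_0))\,\dd s\le r_0\|g(\xi)\|_\infty+\int_0^tg(U(s))\,\dd s.$$
With $\tau_n$ as in Lemma \ref{L1} and $\delta:=(1+\lambda r_0)\|W(\xi)\|_\infty+r_0\|V(\xi)\|_\infty$, It\^o's formula therefore gives
$$\E W(U(t\wedge\tau_n))\le\delta+2\lambda\int_0^t\E W(U(s\wedge\tau_n))\,\dd s.$$
By the lemmas of Gronwall and Fatou, there is no explosion and $\E W(U(t))\le\delta\e^{2\lambda t}$. So \eqref{dom} can be replaced by the square integrable bound
$$|N^\vv(s)|\le K\sqrt{\lambda W(U(s))}+K\sqrt{\lambda W(U(s-r_0))}+|\phi'(s)|,$$
and the rest of the proof is unchanged.
\end{proof}

We finish with the existence of the two derivatives in $N$.

\begin{rem}
Under {\bf(A)} and \eqref{K}, the derivative of $Z$ exists almost everywhere along the solution. By Rademacher's theorem, it suffices to show that $\PP(U(s)\in D)=0$ for $s\in(0,T]$ and every Lebesgue-null Borel set $D$. Let $H(w)$ be the value at time $s$ of the solution from $\xi$ of the linear system ($Z=b=0$) driven by $w$. The Gaussian vector $H(B)$ is non-degenerate, since the vectors $(0,\sigma y)$ and $(A^jM\sigma y,0)$, $j\ge0$, $y\in\R^d$, span $\R^{m+d}$. Also $U(s)=H(B^u)$ for $u(t):=-\sigma^{-1}F(U_t)$. Stop $u$ as in Lemma \ref{L2}. Girsanov's theorem gives $\PP(H(B^{u_n})\in D)=0$ for every $n$, and almost surely $u_n=u$ for large $n$.
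\end{rem}

For $b$ the situation is different: under {\bf(A)} alone, even the left side of \eqref{Bis} may fail to exist.

\begin{exa}
Let $m=0$, $d=\sigma=r_0=1$, $T=2$, $Z=0$ and $b(\eta)=g(\eta(-1))$, where $g(x)=x\sin\log|x|$ and $g(0)=0$. Since $g$ is Lipschitz, {\bf(A)} holds with $W(y)=1+y^2$. Take $\xi=0$, $h\equiv1$ and $f(\eta)=1_{\{\eta(-1)>0\}}$. The solution from $\vv h$ has $Y(1)=\vv+g(\vv)+B(1)$, so
$$\frac{P_2f(\vv h)-P_2f(0)}{\vv}=\frac{1+\sin\log\vv}{\sqrt{2\pi}}+o(1),$$
which has no limit as $\vv\downarrow0$. Corollary \ref{C1} still applies to this equation.
\end{exa}

\end{document}
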